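\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Matr}{\mathsf{Matr}}
\newcommand{\Proj}{\mathsf{ProjMatr}}
\newcommand{\ssi}{_{\mathsf{ssi}}}
\renewcommand{\o}{^{\circ}}

\title{Grothendieck quantaloids via sheaves of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

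\begin{quote}{\small
{\bf Abstract.} Heymans and Stubbe proved that the quantaloid $\Rel(\Q)$ of sheaves and relations on a small involutive quantaloid $\Q$ is the quantaloid of relations in a topos exactly when $\Q$ is modular, locally localic and weakly semi-simple. We give a short, self-contained proof. We assign to each projection matrix over $\Q$ its presheaf of points, and check directly that this gives an equivalence with the relations between sheaves on a site. A single lemma, by which existential statements have local witnesses, yields the stability of the covers, the functoriality of the assignment and its fullness. The proof needs neither Walters' theorem, nor Giraud's, nor the representation theorem for tabular allegories.
}\end{quote}

\section{Introduction}

That a topos can be recovered from its calculus of relations is a central theme of P.~Freyd and A.~Scedrov's [1990] book; that sheaves on a site can be described as symmetric enriched categories is a theorem of R.~Walters [1982]. H.~Heymans and I.~Stubbe [2012b] brought the two together. They attach to a small involutive quantaloid $\Q$ a quantaloid $\Rel(\Q)$ and a category $\Sh(\Q)$ of ``$\Q$-sheaves'', and show that $\Rel(\Q)$ is the quantaloid of relations in a topos if and only if $\Q$ is modular, locally localic and weakly semi-simple. The topos in question is then $\Sh(\Q)$, and it is a Grothendieck topos. (For quantales, see also [Heymans, 2010].)

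Their proof combines an axiomatisation of quantaloids of closed cribles [Heymans and Stubbe, 2012a], a change of base theorem, Walters' theorem, and the representation theorem for tabular allegories. One can also stay within allegory theory [Freyd and Scedrov, 1990; Johnstone, 2002, A3]. One then shows that a suitable completion of $\Q$ is tabular and has a unit, infers that it consists of the relations in a regular category, and recognises that category as a topos by constructing power objects or by checking Giraud's axioms. Related results are due to A.~Pitts [1988] and M.~Shulman [2012]. S.~Henry [2013, \S3.1], who treats quantales by way of their modules, writes down a site for the topos. He remarks that a direct verification of the site axioms is long and seems not to have been published, and he deduces them from the representation theorem instead.

In this paper we show that the whole theorem has a short direct proof. After fixing definitions in Section~\ref{B}, we send in Section~\ref{C} each $\Q$-sheaf to its presheaf of points, and each relation to the set of pairs of points that it relates. The work is concentrated in Lemma~\ref{witness}, a few lines of computation with the modular law. Used three times, it shows that covers are stable under pullback, that composition is preserved, and that every relation between the presheaves of points is obtained. We construct no tabulations, limits, colimits or power objects for $\Q$-sheaves, and from topos theory we need only the usual description of relations. In Section~\ref{D} we deduce the theorem, with all seven conditions of [Heymans and Stubbe, 2012b, Theorem~4.7] and with the same site.

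Several ingredients are borrowed, although we prove them all. Lemmas~\ref{modular} and~\ref{inherit} are standard allegory theory, and Lemma~\ref{spans} adapts [Freyd and Scedrov, 1990, 2.16(10)]. Lemma~\ref{gram} is the familiar argument with Hilbert bases [Heymans and Stubbe, 2009; Resende, 2012], and Lemma~\ref{complete} is the symmetric completion of [Heymans and Stubbe, 2011]. The closest earlier work is [Heymans and Stubbe, 2012a, \S4]. It contains the topology, the description of an arrow by the spans below it, and the gluing argument of Proposition~\ref{site}, for the objects of the site itself. Our contribution is to isolate Lemma~\ref{witness} and to apply it to all projection matrices at once, which makes the further machinery unnecessary.

\section{Projection matrices and $\Q$-sheaves}\label{B}

\subsection*{Maps and the modular law}

In a \emph{quantaloid}, the homs are complete lattices and composition preserves suprema in each variable. An \emph{involution} $f\mapsto f\o$ fixes objects, reverses arrows and composition, preserves suprema, and satisfies $f^{\circ\circ}=f$. An arrow $f$ of an involutive quantaloid is \emph{simple} if $ff\o\leq 1$. It is a \emph{map} (or symmetric left adjoint) if moreover $1\leq f\o f$, and it is \emph{unitary} if both inequalities are equalities. The maps of $\Q$ form a category $\Map(\Q)$. An \emph{equivalence} of involutive quantaloids is a fully faithful functor that preserves suprema and the involution, and is surjective on objects up to unitary isomorphism.

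For maps $x\colon c\to X$ and $y\colon c\to Y$, and any arrow $r\colon X\to Y$, the adjunctions $x\dashv x\o$ and $y\dashv y\o$ give
\begin{equation}\label{shunt}
y\leq rx\iff yx\o\leq r\iff x\leq r\o y.
\end{equation}
Taking $r=1$ shows that comparable maps are equal. Taking $r=f\o$ for a map $f\colon Y\to X$ then gives
\begin{equation}\label{factor}
y\leq f\o x\iff x=fy.
\end{equation}

\begin{definition}
We call an involutive quantaloid
\begin{enumerate}
\item \emph{locally localic} if binary infima distribute over all suprema in each hom,
\item \emph{modular} if $gf\wedge h\leq g(f\wedge g\o h)$ whenever this makes sense; by involution, this amounts to $gf\wedge h\leq(g\wedge hf\o)f$,
\item \emph{weakly semi-simple} if each arrow is a supremum of arrows $gf\o$ with $f$ and $g$ simple.
\end{enumerate}
\end{definition}

\begin{lemma}\label{modular}
In a modular quantaloid, $q=q(1\wedge q\o q)$ for every arrow $q$, and every left adjoint is a map.
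\end{lemma}
\begin{proof}
We have $q=q1\wedge q\leq q(1\wedge q\o q)\leq q$. If $f\dashv g$, then $1=gf\wedge 1$ lies below both $(g\wedge f\o)f$ and $g(f\wedge g\o)$. Hence $g\leq(g\wedge f\o)fg\leq f\o$ and $f\leq fg(f\wedge g\o)\leq g\o$, so $g=f\o$.
\end{proof}

\subsection*{Projection matrices}

For an involutive quantaloid $\R$, the objects of $\R\ssi$ are the arrows $e=e\o=ee$ of $\R$, and an arrow $f\colon e\to e'$ is an arrow of $\R$ with $e'f=f=fe$. Composition, suprema and involution are those of $\R$, and $1_e=e$.

From now on $\Q$ is a small involutive quantaloid. An object of $\Matr(\Q)$ is a set $A$ with a type $ta\in\Q$ for each $a\in A$. An arrow $M\colon A\to B$ is a matrix of arrows $M(b,a)\colon ta\to tb$. Suprema are taken entrywise, $(LM)(c,a)=\bigvee_bL(c,b)M(b,a)$, and $M\o(a,b)=M(b,a)\o$. The quantaloid of \emph{projection matrices} is
\[\Proj(\Q):=\Matr(\Q)\ssi.\]
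It contains $\Q\ssi$, and thus $\Q$, as full subquantaloids of one-by-one matrices.

\begin{lemma}\label{inherit}
If $\R$ is modular, then so is $\R\ssi$. If $\Q$ is modular and locally localic, then so is $\Proj(\Q)$.
\end{lemma}
\begin{proof}
Given $f,g\colon e\to e'$ in $\R\ssi$, let $m=f\wedge g$ in $\R$. Then $e'm\leq m=e'f\wedge g\leq e'(f\wedge e'g)=e'm$, and likewise $me=m$. So binary infima in $\R\ssi$ are those of $\R$, and $\R\ssi$ inherits the modular law, as well as distributivity if $\R$ has it. It remains to treat $\Matr(\Q)$. It is locally localic entrywise, and it is modular because
\[(LM\wedge K)(c,a)=\bigvee_b\big(L(c,b)M(b,a)\wedge K(c,a)\big)\leq\bigvee_bL(c,b)\big(M(b,a)\wedge L(c,b)\o K(c,a)\big),\]
and the last term lies below $(L(M\wedge L\o K))(c,a)$.
\end{proof}

A \emph{point} of a projection matrix $X$ is a map $x\colon c\to X$ with $c\in\Q\ssi$. In any involutive quantaloid, we say that a family of arrows $x_a\colon c_a\to X$ \emph{covers} $X$ if $\bigvee_ax_ax_a\o=1_X$.

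\begin{lemma}\label{gram}
Suppose that $(x_a\colon c_a\to X)_a$ covers $X$, that $(y_a\colon c_a\to Y)_a$ covers $Y$, and that $x_a\o x_b=y_a\o y_b$ for all $a,b$. Then there is a unitary $u\colon X\to Y$ with $ux_a=y_a$ for all $a$.
\end{lemma}
\begin{proof}
For $u=\bigvee_ay_ax_a\o$ we find $ux_b=\bigvee_ay_ay_a\o y_b=y_b$, and symmetrically $u\o y_b=x_b$. Hence $u\o u=\bigvee_bu\o ux_bx_b\o=1_X$, and symmetrically $uu\o=1_Y$.
\end{proof}

\subsection*{Sheaves on $\Q$}

A \emph{symmetric $\Q\ssi$-category} $\bbA$ is a square matrix over $\Q\ssi$ with $1\leq\bbA=\bbA\o$ and $\bbA\bbA\leq\bbA$; its indices are called its objects. A \emph{distributor} $\Phi\colon\bbB\to\bbA$ is a matrix over $\Q\ssi$ with $\bbA\Phi\leq\Phi$ and $\Phi\bbB\leq\Phi$. Since $1\leq\bbA$ and $1\leq\bbB$, these three inequalities between products and their factors are equalities.

Read as a matrix over $\Q$, such an $\bbA$ is therefore a projection matrix, and a distributor is an arrow of $\Proj(\Q)$. Conversely, if a matrix $\Phi$ over $\Q$ satisfies $\Phi=\bbA\Phi\bbB$, then its entries lie in $\Q\ssi$, because those of $\bbA$ and $\bbB$ do. So we may treat symmetric $\Q\ssi$-categories and distributors as a full subquantaloid of $\Proj(\Q)$. The columns $\widehat a:=\bbA(-,a)\colon ta\to\bbA$ satisfy
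\begin{equation}\label{columns}
\widehat a\o\,\widehat b=\bbA(a,b)\qquad\text{and}\qquad\bigvee_a\widehat a\,\widehat a\o=1_{\bbA},
\end{equation}
so they are points of $\bbA$, and they cover it.

A \emph{functor} $F\colon\bbB\to\bbA$ is a type-preserving function on objects with $\bbB(b,b')\leq\bbA(Fb,Fb')$. It \emph{represents} the distributor $\bbA(-,F-)$, which is a map. One calls $\bbA$ \emph{symmetrically complete} if every map from a symmetric $\Q\ssi$-category to $\bbA$ is represented by a functor.

\begin{definition}[Heymans and Stubbe, 2012b]
A \emph{$\Q$-sheaf} is a symmetrically complete symmetric $\Q\ssi$-category. With distributors as arrows, the $\Q$-sheaves form the involutive quantaloid $\Rel(\Q)$. With functors as arrows, they form the category $\Sh(\Q)$.
\end{definition}
Here we identify isomorphic functors, that is, functors representing the same distributor. Thus $\Sh(\Q)\cong\Map(\Rel(\Q))$ by the definition of completeness.

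\begin{lemma}\label{complete}
A projection matrix that is covered by its points is unitarily isomorphic to a $\Q$-sheaf. This applies to every object of $\Q$ and to every symmetric $\Q\ssi$-category.
\end{lemma}
\begin{proof}
Let $X$ be covered by its points. Let $\bbA$ have as objects the points $x\colon c\to X$, with $tx=c$ and $\bbA(x,y)=x\o y$. This is a symmetric $\Q\ssi$-category because points are maps. By \eqref{columns} and Lemma~\ref{gram} there is a unitary $u\colon\bbA\to X$ with $u\widehat x=x$.

If $\Phi\colon\bbB\to\bbA$ is a map, then each $Fb:=u\Phi\widehat b$ is a point of $X$, hence an object of $\bbA$. We have $\Phi(-,b)=\Phi\widehat b=u\o Fb=\bbA(-,Fb)$, and $\bbB(b,b')\leq(\Phi\o\Phi)(b,b')=\bbA(Fb,Fb')$. So $F$ is a functor representing $\Phi$.

Finally, an object of $\Q$ is covered by its identity, and a symmetric category by its columns.
\end{proof}

\subsection*{Relations in a topos}

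We use the following textbook facts [Johnstone, 2002, A1 and A3.1--2; Mac Lane and Moerdijk, 1992, III.7--8]. In any topos $\T$, the category $\Rel(\T)$ of relations satisfies the modular law, its homs are Heyting algebras, and its maps are the graphs of the arrows of $\T$. A relation with projections $f$ and $g$ equals $gf\o$, and $f\o f\wedge g\o g=1$.

Let $(\C,J)$ be a small site, and write $xh$ for the restriction of a section $x$ along $h$. A relation $F\to G$ in $\Sh(\C,J)$ is a subpresheaf $R\subseteq F\times G$ which is \emph{closed}: it contains $(x,y)$ as soon as it contains $(xh,yh)$ for all $h$ in a covering sieve. The order is inclusion, identities are diagonals, and the involution swaps the factors. The composite of $R\colon F\to G$ and $R'\colon G\to H$ consists of the pairs $(x,z)$ for which
\begin{equation}\label{composite}
\{h\mid (xh,y)\in R\text{ and }(y,zh)\in R'\text{ for some section }y\text{ of }G\}
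\end{equation}
is a covering sieve.

\section{The sheaf of points}\label{C}

Throughout this section $\Q$ is modular, locally localic and weakly semi-simple. We put $\C:=\Map(\Q\ssi)$, and let $J(c)$ be the set of sieves $S$ on $c$ that cover $c$ in the sense above: $\bigvee_{h\in S}hh\o=1_c$. For such an $S$, and arrows $p,q\colon c\to X$ in $\Proj(\Q)$, we have $p=\bigvee_{h\in S}phh\o$, so
\begin{equation}\label{local}
ph\leq qh\text{ for all }h\in S\quad\Longrightarrow\quad p\leq q.
\end{equation}

\subsection*{Spans and local witnesses}

The first lemma does not use that $\Q$ is locally localic.

\begin{lemma}\label{spans}
Every arrow $r\colon X\to Y$ of $\Proj(\Q)$ is a supremum of arrows $yx\o$, where $x$ and $y$ are points of $X$ and $Y$ with a common domain.
\end{lemma}
\begin{proof}
We have $r=YrX=\bigvee_{a,b}Y(-,b)\,r(b,a)\,X(-,a)\o$, and each $r(b,a)$ is a supremum of arrows $gf\o$ with $f,g$ simple in $\Q$. So it suffices to treat $vu\o$, for columns $u=X(-,a)f$ and $v=Y(-,b)g$. These satisfy $Xu=u$, $uu\o\leq X$, $Yv=v$ and $vv\o\leq Y$.

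Let $c:=1\wedge u\o u\wedge v\o v$ in $\Q$. It is symmetric, and it is idempotent because $c=c(1\wedge c\o c)\leq cc\leq c$. Then $x:=uc$ is a point $c\to X$, since $xx\o\leq uu\o\leq X$ and $x\o x=cu\o uc\geq c$. In the same way $y:=vc$ is a point $c\to Y$. Lemma~\ref{modular}, applied to each entry, gives $u=u(1\wedge u\o u)$ and $v=v(1\wedge v\o v)$. Therefore
\[vu\o=v(1\wedge v\o v)(1\wedge u\o u)u\o\leq vcu\o\leq vu\o,\]
and so $vu\o=vcu\o=yx\o$.
\end{proof}

For relations between sets, the hypothesis of the next lemma says that each element of $c$ is related to some $y$ by both $s_i$ and $t_i$, for some $i$. The conclusion is that $i$ and $y$ can be chosen locally.

\begin{lemma}\label{witness}
Let $c\in\C$, and let $s_i,t_i\colon c\to X_i$ be arrows of $\Proj(\Q)$ with $1_c\leq\bigvee_it_i\o s_i$. Then
\[S:=\{h\colon d\to c\text{ in }\C\mid y\leq s_ih\text{ and }y\leq t_ih\text{ for some $i$ and some point }y\colon d\to X_i\}\]
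is a covering sieve.
\end{lemma}
\begin{proof}
Clearly $S$ is a sieve. Put $e:=\bigvee_{h\in S}hh\o\leq 1_c$. By Lemma~\ref{spans}, $s_i\wedge t_i$ is a supremum of arrows $yh\o$. Each such $h$ lies in $S$ by \eqref{shunt}, so $h\o\leq h\o hh\o\leq h\o e$. Thus $s_i\wedge t_i\leq(s_i\wedge t_i)e$. By Lemma~\ref{inherit} we may use distributivity and the modular law, to find
\[1_c=\bigvee_i(t_i\o s_i\wedge 1_c)\leq\bigvee_it_i\o(s_i\wedge t_i)\leq\top e,\]
where $\top$ is the largest arrow $c\to c$. Hence $1_c=\top e\wedge 1_c\leq(\top\wedge e\o)e\leq e$.
\end{proof}

\subsection*{The site}

For a projection matrix $X$, let $NX$ be the presheaf on $\C$ whose sections at $c$ are the points $c\to X$, restriction being composition. In particular $Nc=\C(-,c)$.

\begin{proposition}\label{site}
$J$ is a Grothendieck topology on $\C$, and each $NX$ is a sheaf for it.
\end{proposition}
\begin{proof}
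A maximal sieve covers because it contains the identity. Let $S\in J(c)$. If $S'$ is a sieve on $c$ whose pullback $s^*S'$ covers for each $s\in S$, then
\[1_c=\bigvee_{s\in S}\bigvee_{k\in s^*S'}skk\o s\o\leq\bigvee_{h\in S'}hh\o\leq 1_c,\]
so $S'$ covers. If $f\colon c'\to c$ is in $\C$, then $1_{c'}\leq f\o f=\bigvee_{s\in S}(s\o f)\o(s\o f)$. By Lemma~\ref{witness}, $c'$ is covered by arrows $h$ for which there are $s\in S$ and $k$ in $\C$ with $k\leq s\o fh$. By \eqref{factor} this says that $fh=sk$, which lies in $S$. So $f^*S$ covers.

Now let $(x_h)_{h\in S}$ be a matching family in $NX$. An amalgamation $x$ must equal $\bigvee_hxhh\o=\bigvee_hx_hh\o$, so we define $x$ by the last expression. For $h,k\in S$, Lemma~\ref{spans} writes $h\o k$ as a supremum of arrows $vu\o$ with $u,v$ in $\C$. For each of these, $hv=ku$ by \eqref{shunt} and \eqref{factor}, so $x_hvu\o=x_kuu\o\leq x_k$. Hence $xk\leq x_k\leq x_kk\o k\leq xk$, that is, $xk=x_k$. Finally, $x$ is a point, because $xx\o=\bigvee_kxkx_k\o=\bigvee_kx_kx_k\o\leq 1_X$ and $x\o x\geq\bigvee_hhx_h\o x_hh\o\geq 1_c$.
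\end{proof}

\subsection*{Comparing relations}

For $r\colon X\to Y$ in $\Proj(\Q)$ we define
\[Nr:=\{(x,y)\mid y\leq rx\}\subseteq NX\times NY.\]
This is a subpresheaf, and it is closed by \eqref{local}.

\begin{proposition}\label{ff}
$N\colon\Proj(\Q)\to\Rel(\Sh(\C,J))$ is a fully faithful functor that preserves suprema and the involution.
\end{proposition}
\begin{proof}
By \eqref{shunt}, $N$ preserves the involution. It preserves identities because comparable maps are equal.

Let $r\colon X\to Y$ and $s\colon Y\to Z$, and let $x$ and $z$ be points of $X$ and $Z$ with domain $c$. If $(x,z)\in Ns\circ Nr$, then by \eqref{composite} $c$ is covered by arrows $h$ that admit a point $y$ with $y\leq rxh$ and $zh\leq sy$. So $z\leq srx$ by \eqref{local}. Conversely, if $z\leq srx$, then $1_c\leq z\o z\leq(s\o z)\o(rx)$. By Lemma~\ref{witness}, $c$ is covered by arrows $h$ that admit a point $y$ with $y\leq rxh$ and $y\leq s\o zh$. The last inequality means $zh\leq sy$, by \eqref{shunt}. Thus $N(sr)=Ns\circ Nr$.

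By Lemma~\ref{spans} and \eqref{shunt} we have $r=\bigvee\{yx\o\mid(x,y)\in Nr\}$, so $N$ preserves and reflects the order on each hom. It remains to see that it is surjective on each hom. Given a closed $R\subseteq NX\times NY$, put $r:=\bigvee\{vu\o\mid(u,v)\in R\}$. Then $R\subseteq Nr$. If $(x,y)\in Nr$ has domain $c$, then
\[1_c\leq y\o y\leq y\o rx=\bigvee_{(u,v)\in R}(v\o y)\o(u\o x).\]
By Lemma~\ref{witness}, $c$ is covered by arrows $h$ for which there are $(u,v)\in R$ and $k$ in $\C$ with $k\leq u\o xh$ and $k\leq v\o yh$. By \eqref{factor}, $(xh,yh)=(uk,vk)\in R$. As $R$ is closed, $(x,y)\in R$. So $R=Nr$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $N$ gives equivalences $\Rel(\Q)\simeq\Proj(\Q)\simeq\Rel(\Sh(\C,J))$ of involutive quantaloids.
\end{theorem}
\begin{proof}
We must show that each sheaf $F$ on $(\C,J)$ is unitarily isomorphic to the image of a $\Q$-sheaf. By the Yoneda lemma, a section $a\in F(c)$ is a morphism of sheaves $Nc\to F$, hence a map in $\Rel(\Sh(\C,J))$. These maps cover $F$, since $aa\o$ contains the pair $(a,a)$.

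Let $\bbA$ have these sections as objects, with $ta=c$, and let $\bbA(a,b)$ be the unique arrow of $\Q\ssi$ that $N$ sends to $a\o b$. By Proposition~\ref{ff}, $\bbA$ is a symmetric $\Q\ssi$-category. By \eqref{columns}, the $N\widehat a$ cover $N\bbA$ and satisfy $(N\widehat a)\o(N\widehat b)=a\o b$. Lemma~\ref{gram} gives a unitary $N\bbA\to F$, and Lemma~\ref{complete} lets us replace $\bbA$ by a $\Q$-sheaf.
\end{proof}

\section{Grothendieck quantaloids}\label{D}

For the converse we need one observation, valid for any small involutive quantaloid $\Q$.

\begin{lemma}\label{rows}
If every arrow of $\Q$ factors in $\Proj(\Q)$ as $gf\o$ with $f$ and $g$ simple, then $\Q$ is weakly semi-simple.
\end{lemma}
\begin{proof}
If $q=gf\o$ is in $\Q$, then $f$ and $g$ are rows, $(f_a)_a$ and $(g_a)_a$ say. Their entries are simple, because $\bigvee_af_af_a\o\leq 1$ and $\bigvee_ag_ag_a\o\leq 1$; and $q=\bigvee_ag_af_a\o$.
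\end{proof}

\begin{theorem}[Heymans and Stubbe, 2012b]\label{main}
The following conditions on a small involutive quantaloid $\Q$ are equivalent:
\begin{enumerate}
\item[(a)] $\Q$ is modular, locally localic and weakly semi-simple,
\item[(b)] $\Rel(\Q)\simeq\Rel(\Sh(\C,J))$ for some small site $(\C,J)$,
\item[(c)] $\Q$ is a \emph{Grothendieck quantaloid}: $\Rel(\Q)\simeq\Rel(\T)$ for some (elementary) topos $\T$.
\end{enumerate}
When they hold, one can take for $\C$ the category of left adjoints in $\Q\ssi$, a sieve $S$ being covering when $\bigvee_{h\in S}hh\o=1$. Moreover $\T\simeq\Sh(\Q)\simeq\Sh(\C,J)$ is then a Grothendieck topos.
\end{theorem}
\begin{proof}
$(a\Rightarrow b)$ This is Theorem~\ref{equivalence}. The site is the one stated, because left adjoints in $\Q\ssi$ are maps (Lemmas~\ref{modular} and~\ref{inherit}).

$(b\Rightarrow c)$ Take $\T=\Sh(\C,J)$.

$(c\Rightarrow a)$ Like $\Rel(\T)$, the quantaloid $\Rel(\Q)$ is modular, its homs are Heyting algebras and hence locales, and each of its arrows is of the form $gf\o$ for maps $f$ and $g$. By Lemma~\ref{complete}, each object of $\Q$ is unitarily isomorphic in $\Proj(\Q)$ to an object of $\Rel(\Q)$. So $\Q$ is modular and locally localic, and Lemma~\ref{rows} applies.

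The last assertion follows by passing to categories of maps.
\end{proof}

\subsection*{Other forms of weak semi-simplicity}

Theorem~4.7 of [Heymans and Stubbe, 2012b] lists some intermediate conditions, which we now recover. An involutive quantaloid is \emph{semi-simple} if each arrow is $gf\o$ with $f,g$ simple. It is \emph{tabular} if each arrow is $gf\o$ for left adjoints $f,g$ with $f\o f\wedge g\o g=1$. A quantaloid is \emph{weakly tabular} if each arrow is a supremum of arrows $gf^*$, where $f,g$ are left adjoints and $f\dashv f^*$.

For any small site $(\C,J)$, the quantaloid $\R(\C,J)$ has the objects of $\C$, and its arrows $c\to d$ are the closed subpresheaves of $\C(-,c)\times\C(-,d)$, composed as in \eqref{composite}. A \emph{small quantaloid of closed cribles} is a small quantaloid equivalent to some $\R(\C,J)$.

\begin{theorem}[Heymans and Stubbe, 2012b]
Consider these conditions on a small involutive quantaloid $\Q$:
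\begin{enumerate}
\item $\Q$ is weakly semi-simple,
\item $\Matr(\Q)$ is semi-simple,
\item $\Q\ssi$ is weakly tabular,
\item $\Q\ssi$ is a small quantaloid of closed cribles,
\item $\Proj(\Q)$ is tabular.
\end{enumerate}
The first two are always equivalent, and the first three are equivalent if $\Q$ is modular. If $\Q$ is modular and locally localic, then all five are equivalent to (b) and (c) of Theorem~\ref{main}.
\end{theorem}
\begin{proof}
$(1\Rightarrow 2)$ Given $M\colon A\to B$, let $I$ be the set of all $(a,b,f,g)$ with $f,g$ simple and $gf\o\leq M(b,a)$, typed by the common domain of $f$ and $g$. Define $F\colon I\to A$ and $G\colon I\to B$ by letting column $(a,b,f,g)$ contain $f$ in row $a$, respectively $g$ in row $b$, and zeros elsewhere. Then $F$ and $G$ are simple, and $GF\o=M$.

$(2\Rightarrow 1)$ Apply Lemma~\ref{rows}.

$(1\Leftrightarrow 3)$ Lemma~\ref{spans} gives one direction. For the other, left adjoints in $\Q\ssi$ are maps by Lemmas~\ref{modular} and~\ref{inherit}, and a map $c\to 1_X$ is simple as an arrow of $\Q$.

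$(1\Rightarrow 4)$ By Proposition~\ref{ff}, $N$ restricts to an isomorphism $\Q\ssi\cong\R(\C,J)$.

$(4\Rightarrow 3)$ In any $\R(\C,J)$, the closure $\bar f$ of the graph of an arrow $f$ of $\C$ is left adjoint to its converse, and $\bar g\bar f^*$ is the least closed subpresheaf containing $(f,g)$. Each arrow $R$ is thus the supremum of the $\bar g\bar f^*$ with $(f,g)\in R$.

$(1\Leftrightarrow 5)$ One direction follows from Theorem~\ref{equivalence}, since $\Rel(\Sh(\C,J))$ is tabular. For the other, left adjoints in $\Proj(\Q)$ are simple by Lemmas~\ref{modular} and~\ref{inherit}, so Lemma~\ref{rows} applies.

Theorem~\ref{main} supplies the equivalence with (b) and (c).
\end{proof}

\subsection*{Examples}

\begin{example}[Locales]
View a locale $L$ as a quantale with trivial involution. Every element is simple and is a symmetric idempotent. There is a map $c\to d$ exactly when $c\leq d$, and it is then $c$ itself. So $\C=L$, a sieve covers $c$ when its supremum is $c$, and Theorem~\ref{equivalence} is the classical comparison between $L$-valued sets and sheaves on $L$.
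\end{example}

\begin{example}[A smaller site]
The points produced in Lemma~\ref{spans} have domains $c\leq 1$. The arguments of Section~\ref{C} therefore go through unchanged if $\C$ is cut down to its full subcategory on these objects. For a quantale this is the site of [Henry, 2013, \S3.1], for which Proposition~\ref{site} thus gives a short direct verification of the axioms.
\end{example}

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item P.~J. Freyd and A. Scedrov [1990], \emph{Categories, Allegories}, North-Holland.
\item S. Henry [2013], Toposes, quantales and $C^*$ algebras in the atomic case, arXiv:1311.3451.
\item H. Heymans [2010], \emph{Sheaves on quantales as generalized metric spaces}, PhD thesis, University of Antwerp.
\item H. Heymans and I. Stubbe [2009], Modules on involutive quantales: canonical Hilbert structure, applications to sheaf theory, \emph{Order} 26; arXiv:0809.4336.
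\item H. Heymans and I. Stubbe [2011], Symmetry and Cauchy completion of quantaloid-enriched categories, \emph{Theory Appl. Categ.} 25; arXiv:1005.1018.
\item H. Heymans and I. Stubbe [2012a], Elementary characterisation of small quantaloids of closed cribles, \emph{J. Pure Appl. Algebra} 216; arXiv:1012.3870.
\item H. Heymans and I. Stubbe [2012b], Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
\item P.~T. Johnstone [2002], \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press.
\item S. Mac Lane and I. Moerdijk [1992], \emph{Sheaves in Geometry and Logic}, Springer.
\item A.~M. Pitts [1988], Applications of sup-lattice enriched category theory to sheaf theory, \emph{Proc. London Math. Soc.} 57, 433--480.
\item P. Resende [2012], Groupoid sheaves as quantale sheaves, \emph{J. Pure Appl. Algebra} 216; arXiv:0807.4848.
\item M. Shulman [2012], Exact completions and small sheaves, \emph{Theory Appl. Categ.} 27, 97--173.
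\item R.~F.~C. Walters [1982], Sheaves on sites as Cauchy-complete categories, \emph{J. Pure Appl. Algebra} 24, 95--102.
\end{list}}

\end{document}
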